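\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}
\newcommand{\h}{\mathbf h}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
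\newcommand{\one}{\mathbf 1}
\newcommand{\vac}{|\emptyset\rangle}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Characters at all resonances and at roots of unity]
{Quantum continuous $\mathfrak{gl}_\infty$: Characters at all resonances
and $\mathcal W_n$ minimal models at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the character of every irreducible graded module of the quantum continuous
$\gl_\infty$ whose highest weight is that of a tensor product of Fock modules. All parameters are
arbitrary, and roots of unity are allowed. The answer is a recursion of Kazhdan--Lusztig type
which starts from an explicit statistic on $n$-tuples of partitions. We then specialize the
$(p',n)$ minimal models of $\W_n$ to a root of unity of order $N>p'$ prime to $np'$. If
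$N\equiv\pm n \pmod{p'}$, their characters change only by the factor $(q^N;q^N)_\infty$.
For $p'\ge n+2$ and large $N$ this congruence is also necessary.
\end{abstract}

\maketitle

\section{Introduction}
The quantum continuous $\gl_\infty$, also known as the quantum toroidal $\gl_1$ algebra, is an
algebra $\E$ depending on parameters $q_1,q_2,q_3$ with product $1$. In \cite{FFJMM},
B.~Feigin, E.~Feigin, Jimbo, Miwa and Mukhin studied the irreducible $\E$-module with highest weight
\begin{equation}\label{hw}
\prod_{i=1}^n\frac{1-q_2u_i/z}{1-u_i/z},
\end{equation}
which is the highest weight of a tensor product of $n$ Fock modules. They assumed that no $q_i$ is a
root of unity and that $u_i/u_{i+1}=q_1^{a_i+1}q_3^{b_i+1}$ with $a_i,b_i\ge0$. Their main theorem
treats the case in which these conditions hold cyclically, so that $q_1^{p'}q_3^p=1$. The module
then has a basis of interrelated partitions, and its character $\chi^{p',p}_{\ba,\bb}$ is a
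character of the $(p',p)$ minimal model of $\W_n$ divided by $(q;q)_\infty$.

These tuples of partitions are the cylindric partitions of \cite{GK}, see \cite{FW}. Further
families of modules with combinatorial bases were found in \cite{FJMM}, \cite{BFM} and, for
$\widehat{\gl}_n$, in \cite{BMRT}. In \cite{Ne4} the weight multiplicities of general simple
modules are expressed as dimensions of spaces built from the shuffle algebra. In the conformal limit
the irreducible characters of $\W_n$ were determined in \cite{Ar}. Much less is known at roots of
unity. The closest work we know is \cite{BP}, on the Kac determinant and the center of the deformed
Virasoro algebra.

In this paper we remove the hypotheses on the $u_i$ and on the $q_i$. We assume only $q_i\ne1$,
which is needed to define $\E$. Theorem \ref{main} gives the character of the irreducible module
with highest weight \eqref{hw}, together with the joint spectrum of the Cartan currents. The
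module need not have simple spectrum. Its character is the value at $t=1$ of a unique
series which is invariant under $t\mapsto t^{-1}$ and is triangular with respect to certain explicit
ratios of sums over partitions.

For the minimal models we also obtain closed formulas. Let $q_1=\zeta^p$ and $q_3=\zeta^{-p'}$,
where $\zeta$ is a root of unity of order $N$ prime to $pp'$. The Heisenberg modes of degree
divisible by $N$ become null, so the natural extension of the theorem of \cite{FFJMM} would be
\begin{equation}\label{guess}
\ch L=(q^N;q^N)_\infty\,\chi^{p',p}_{\ba,\bb}.
\end{equation}
Whether this holds depends on the residue class of $N$. For $p=n$ we prove \eqref{guess}
for all $N>p'$ with $N\equiv\pm n\pmod{p'}$, see Theorem \ref{boundary}. For any $p$, if
$p'\ge n+2$, $N>2pp'$ and $N\not\equiv\pm p\pmod{p'}$, then \eqref{guess} fails for some $\ba$, see
Theorem \ref{failure}. For example, the two modules of the Lee--Yang model have the characters
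\[
\frac{(q^N;q^N)_\infty}{(q;q)_\infty\,(q,q^4;q^5)_\infty},\qquad
\frac{(q^N;q^N)_\infty}{(q;q)_\infty\,(q^2,q^3;q^5)_\infty}
\]
for $N=7,13,17,23,\dots$, while one of these formulas fails for each large $N\equiv\pm1\pmod{10}$.
For $p,p'>n$ we have not proved a sufficient condition for \eqref{guess}. In that case the
characters are given only by Theorem \ref{main}.

The form of Theorem \ref{main} follows Nakajima's algorithm for quantum affine algebras
\cite{Na2}, and we use the same geometric method \cite{CG}. Two new problems arise at roots of
unity. First, $\E$ has no divided powers, so it is not clear that the geometric standard
modules are generated by their highest vectors. We prove this with the help of Negu\c t's
integral form \cite{Ne3}, under a condition analogous to one in \cite{CP} which can always be
arranged. Second, singular points of equivariant sheaves can leave the origin. This produces the
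denominators in our formula.

Here is the plan. Section \ref{alg} fixes notation and collects known results.
Section \ref{mod} constructs the irreducible modules, and Section \ref{char} computes their
characters. Section \ref{min} deals with the minimal models at roots of unity.

\section{Quantum continuous $\gl_\infty$}\label{alg}

\subsection{Algebra and highest weights}
Let $q_1q_2q_3=1$ with all $q_i\neq1$, and put $g(z,w)=\prod_{i}(z-q_iw)$. The algebra $\E$ is generated
by the coefficients of $e(z)=\sum e_iz^{-i}$, $f(z)=\sum f_iz^{-i}$ and
$\psi^\pm(z)=\sum_{\pm i\ge0}\psi_i^\pm z^{-i}$. The $\psi^\pm_i$ commute, the $\psi_0^\pm$ are
invertible, and
\begin{gather*}
g(z,w)a(z)e(w)=-g(w,z)e(w)a(z)\quad (a=e,\psi^\pm),\\
g(w,z)a(z)f(w)=-g(z,w)f(w)a(z)\quad (a=f,\psi^\pm),\\
[e(z),f(w)]=\frac{\delta(z/w)}{g(1,1)}\bigl(\psi^+(z)-\psi^-(z)\bigr),\qquad
[e_0,[e_1,e_{-1}]]=[f_0,[f_1,f_{-1}]]=0.
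\end{gather*}
It is graded by $\deg e_i=1$, $\deg f_i=-1$. Throughout we write
\[
x=q_1,\qquad y=q_3 .
\]

Let $\Z[\C^\times]$ be the group ring, with the scalar product for which the basis
$[\gamma]$, $\gamma\in\C^\times$, is orthonormal. For $v=\sum v_\gamma[\gamma]$ put $|v|=\sum v_\gamma$, and write
$v\ge0$ if all $v_\gamma\ge0$. Set
\[
C=(1-[x])(1-[y]),\qquad
\psi_v(z)=\prod_\gamma\Bigl(\frac{1-q_2\gamma/z}{1-\gamma/z}\Bigr)^{v_\gamma}.
\]
For $w=[u_1]+\dots+[u_n]$, let $L(w)$ be the irreducible graded module generated by a vector
of degree $0$ which is killed by $f(z)$ and on which $\psi^\pm(z)$ act by the expansions of $\psi_w(z)$.

We call $w$ \emph{reduced} if $\{u_1,\dots,u_n\}$ contains no full orbit $q_2^\Z\gamma$. This is automatic
unless $q_2$ is a root of unity. Deleting a full orbit from $w$ does not change $\psi_w$. Hence
every highest weight \eqref{hw} comes from a reduced $w$.

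\subsection{Minimal models}\label{minmod}
Let $p,p'\ge n\ge2$ be coprime. Let $a_i,b_i\in\Z_{\ge0}$, $i\in\Z/n$, satisfy $\sum(a_i+1)=p'$ and
$\sum(b_i+1)=p$. For $\tau\in\C^\times$ put
\begin{equation}\label{curve}
x=\tau^p,\quad y=\tau^{-p'},\quad u_i=\tau^{m_i},\qquad m_1=0,\quad m_i-m_{i+1}=p(a_i+1)-p'(b_i+1).
\end{equation}
Denote the corresponding module $L(w)$ by $L_{\ba,\bb}(\tau)$.

The boxes of a partition $\la$ are the pairs $(c,j)$ with $j\geq 0$ and $0\le c<\la_{j+1}$. For
$\bla=(\la^{(1)},\dots,\la^{(n)})$ put
\[
v(\bla)=\sum_i\sum_{(c,j)\in\la^{(i)}}[u_ix^cy^j].
\]
Let $P=P^{p',p}_{\ba,\bb}$ be the set of $\bla$ with $\la^{(i)}_j\ge\la^{(i+1)}_{j+b_i}-a_i$ for all
$i\in\Z/n$ and $j\ge1$. Let $\chi^{p',p}_{\ba,\bb}=\sum_{\bla\in P}q^{|\bla|}$.

\begin{thm}[{\cite[Theorems 3.8, 4.5]{FFJMM}}]\label{source}
If $\tau$ is not a root of unity, then $L_{\ba,\bb}(\tau)$ has a basis indexed by $P$. The vector
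$\bla$ has degree $|\bla|$ and $\psi^\pm(z)$-eigenvalue $\psi_{w-Cv(\bla)}(z)$, and these eigenvalues are
distinct. The series $(q;q)_\infty\chi^{p',p}_{\ba,\bb}$ is the character of the corresponding
module of the $(p',p)$ minimal model of $\W_n$.
\end{thm}
Irreducibility is stated there for $p>n$. The case $p=n$ follows by exchanging $q_1$ with $q_3$ and
transposing the partitions.

\subsection{Elliptic Hall generators}
Let $T=(\C^\times)^{n+2}$ and let $s=(x,y,u_1,\dots,u_n)\in T$ be our point. Let $R$ be the completed local ring of
$T$ at $s$ and $F$ its fraction field. When we work over $R$ or write characters of $T$, the letters
$x,y,u_i$ denote the coordinate functions. The sign $\doteq$ means equality up to a unit of $R$.
Put $\sigma_k=(1-x^k)(1-y^k)(1-q_2^k)/k$. Then $\sigma_1$ is a unit.

Let $\E_F$ be the algebra $\E$ over $F$ with $\psi_0^+=1$ and $\psi_0^-=q_2^n$. It is the elliptic Hall
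algebra, see \cite{BS}, \cite{S}, \cite[\S1]{SV}. Thus it has generators $\h_\alpha$,
$\alpha\in\Z^2\setminus 0$, with $\h_{1,i}\doteq e_i$ and $\h_{-1,i}\doteq f_i$. For
$\det(\alpha,\beta)=\pm1$ and $k,l\ge1$ they satisfy
\begin{gather}
[\h_{k\alpha},\h_\beta]\doteq\h_{k\alpha+\beta},\qquad
[\h_{k\alpha+\beta},\h_{-\beta}]\doteq\theta_{k\alpha},\qquad
\sum_{k\ge0}\theta_{k\alpha}z^k=\exp\sum_{k\ge1}\sigma_k\h_{k\alpha}z^k,\label{hall}\\
[\h_{k\alpha},\h_{l\alpha}]=0,\qquad
[\h_{-k,0},\h_{l,0}]\doteq\delta_{kl}(1-q_2^{nk})/\sigma_k.\label{heis}
\end{gather}
The anti-automorphism $e_i\leftrightarrow f_i$ sends $\h_{k,0}$ to a unit multiple of $\h_{-k,0}$.

Let $\A\subset\E_F$ be the $R$-algebra generated by the $e_i$ and $f_i$.

\begin{lem}\label{normal}
For primitive $\alpha$ and $k\ge1$ we have $\sigma_k\h_{k\alpha}\in\A$ and $[\h_{k\alpha},\A]\subset\A$.
\end{lem}
\begin{proof}
Let $\A_\alpha$ be the $R$-algebra generated by the $\h_\beta$ with $\det(\alpha,\beta)=\pm1$. By \eqref{hall},
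both claims hold with $\A_\alpha$ in place of $\A$. Suppose $\det(\alpha,\beta)=\pm1$. The generators
$\h_{\pm\alpha+j\beta}$ of $\A_\beta$ are, up to units, iterated commutators of $\h_{\pm\alpha+\beta}$ with
$\h_{\beta}$ or $\h_{-\beta}$. So $\A_\beta\subset\A_\alpha$, and by symmetry they are equal. By the Euclidean
algorithm all $\A_\alpha$ are equal to $\A_{(0,1)}=\A$.
\end{proof}

\subsection{Shuffle algebra}
The subalgebra of $\E_F$ generated by the $e_i$ is the shuffle algebra of symmetric Laurent polynomials
with kernel $\Upsilon(z)=(1-xz)(1-yz)(1-xy/z)/(1-z)$, where $e_i\doteq z_1^i$. For
$g\in R[z_1^{\pm1},\dots,z_k^{\pm1}]$ put
\[
\Xi_k(g)=\operatorname{Sym}\frac{g(z_1,\dots,z_k)\prod_{i<j}\Upsilon(z_i/z_j)}{\prod_{i<k}(1-xy\,z_{i+1}/z_i)},
\qquad \tilde g(z)=g\bigl((xy)^{k-1}z,\dots,xyz,z\bigr).
\]
For $k\ge1$, $d\in\Z$ and $l=\gcd(k,d)$ put $H_{k,d}=(1-x^l)(1-y^l)\h_{k,d}$. An \emph{ordered monomial} is a
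product of elements indexed by such pairs $(k,d)$, taken in increasing order of $d/k$. We use
two results of Negu\c t.

\begin{enumerate}
\item[(N1)] \cite{Ne1}, \cite[\S4]{Ne3}. The $\Xi_k(g)$ belong to the shuffle algebra. We have
$H_{k,d}=\Xi_k(g_{k,d})$ for a Laurent polynomial $g_{k,d}$ over $R$ with $\tilde g_{k,d}\doteq z^d$.
The ordered monomials in the $\h_{k,d}$ form a basis over $F$.
\item[(N2)] \cite[Theorem 1.4, Lemma 1.6]{Ne3}. The $K$-theoretic Hall algebra of pairs of commuting matrices
$(X,Y)$ with $Y$ nilpotent embeds in the shuffle algebra by direct image to the space of all pairs.
The $R$-span of its image is the $R$-span of the ordered monomials in the elements $(1-y^{\gcd(k,d)})\h_{k,d}$.
\end{enumerate}
In \cite{Ne3}, (N2) is stated over $\Z$ using the exponentials of these elements. The two forms agree
since $R\supset\mathbb Q$.

\section{Construction of $\E$-modules}\label{mod}
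In this section we realize $L(w)$ as the quotient of a geometric module by the radical of a form.

\subsection{Framed sheaves}
Let $M_d$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $n$ with $c_2=d$, see
\cite{Na1}. Its points are isomorphism classes of data $X,Y\colon V\to V$, $I\colon\C^n\to V$,
$J\colon V\to\C^n$ such that $\dim V=d$, $[X,Y]+IJ=0$, and the image of $I$ generates $V$.
Let $\fL_d\subset M_d$ be the projective subvariety on which $J=0$ and $X,Y$ are nilpotent.

The $T$-fixed points are the tuples $\bla$ with $|\bla|=d$, and $V$ has the weights $u_ix^cy^j$ at $\bla$.
For any $\square=(c,j)$ put
\[
\arm_i\square=\la^{(i)}_{j+1}-c-1,\qquad \leg_i\square=(\la^{(i)})'_{c+1}-j-1 .
\]
Let $W=\sum u_i$, and denote the dual character by a bar. The tangent space is \cite[Theorem 2.11]{NY}
\begin{equation}\label{tangent}
\begin{split}
T_\bla&=V\bar W+\frac{\bar VW}{xy}-(1-x^{-1})(1-y^{-1})V\bar V\\
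&=\sum_{i,j}\frac{u_j}{u_i}\Bigl(\sum_{\square\in\la^{(i)}}x^{-\arm_i\square-1}y^{\leg_j\square}
+\sum_{\square\in\la^{(j)}}x^{\arm_j\square}y^{-\leg_i\square-1}\Bigr).
\end{split}
\end{equation}
Note that $\bar T_\bla=xyT_\bla$.

Put $\Delta=\bigoplus_dK^T(\fL_d)\otimes R$. Since $\fL_d$ is paved by affine cells, $\Delta$ is free over $R$.
The classes $[\bla]$ of the fixed points form a basis of $\Delta\otimes F$. Let $\vac$ be the class of the point
$\fL_0$.

By \cite{FT}, \cite[\S8]{SV} and \cite{Ne2}, $\E_F$ acts on $\Delta\otimes F$ as follows. Consider the
correspondence of surjections $V'\to V$ whose kernel $\mathcal L$ has length one and is supported at the origin.
Up to units, $e_i$ is the convolution with $\mathcal L^i$, and $f_i$ is the convolution with $\mathcal L^{i-n}$ in
the opposite direction. The currents $\psi^\pm(z)$ multiply by $\psi_{w-Cv}(z)$, with $v$ replaced by the
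tautological bundle $V$. In particular $\A$ preserves $\Delta$, and $\vac$ has weight $\psi_w$.
After rescaling by a unit in each degree, the $R$-valued symmetric form
\[
\langle a,b\rangle=\chi\bigl(M_d,\ a\otimes b\otimes(\det V)^{-n}\bigr)
\]
on $\Delta$ makes $e_i$ adjoint to $f_i$.

By \cite[Theorem 4.10]{Ne2}, $\Xi_k(g)$ acts through flags of $k$ successive extensions, and $z_k$ corresponds
to the line bundle of the first one. The first extension of the vacuum is parametrized by
$\mathbb P^{n-1}$. Therefore
\begin{equation}\label{cyclotomic}
\Xi_k(g)\vac=0\quad\text{if $g$ is divisible by }\Pi(z_k),\qquad \Pi(z)=\prod_i(z-u_i).
\end{equation}

\subsection{Generation by the highest vector}

\begin{lem}\label{span}
The module $\Delta$ is spanned over $R$ by products of the $H_{k,d}$ applied to $\vac$.
\end{lem}
\begin{proof}
The variety $\fL_d$ is open in a vector bundle over the stack of commuting nilpotent pairs $(X,Y)$.
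So $K^T(\fL_d)$ is spanned by the pull-backs $\hat a$ of classes $a$ on this stack. The Hall product with $z^i$
and the operator $e_i$ are defined by the same correspondence, that of extensions of $V$ by a
submodule of length one. By base change, $a\mapsto\hat a$ intertwines them, cf.\ \cite[\S7]{SV}. Over $F$ the
Hall algebra is generated by the $z^i$. Hence $\hat a\doteq a\vac$, where $a$ is viewed as a shuffle element.

Expand $a$ in ordered monomials $\prod\h_{k_j,d_j}$, and put $l_j=\gcd(k_j,d_j)$. Since $Y$ is nilpotent, (N2) shows
that the coefficient of such a monomial lies in $\prod(1-y^{l_j})R$. Since $X$ is nilpotent, it also lies in
$\prod(1-x^{l_j})R$. These two products are coprime in the factorial ring $R$, so the coefficient is divisible by their product.
\end{proof}

\begin{thm}\label{cyclic}
If $w$ is reduced, then $\Delta=\A\vac$, and all $H_{k,d}$ preserve $\Delta$.
\end{thm}
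\begin{proof}
By Lemma \ref{span} and (N1), it suffices to show that all $\Xi_k(g)$ preserve $\A\vac$. We use induction on $k$.

The kernel of $g\mapsto\tilde g$ is the ideal generated by the elements $1-xy\,z_{i+1}/z_i$, and
\[
\Xi_k\bigl((1-xy\,z_{i+1}/z_i)\,g'(z_1,\dots,z_i)\,g''(z_{i+1},\dots,z_k)\bigr)=\Xi_i(g')\,\Xi_{k-i}(g'').
\]
So $\Xi_k(g)$ preserves $\A\vac$ if $\tilde g=0$, by the induction hypothesis. Consequently the condition
$\Xi_k(g)\vac\in\A\vac$ depends only on $\tilde g$. It defines an $R$-submodule $B\subset R[z^{\pm1}]$.

By \eqref{cyclotomic}, $B$ contains the ideal $(\Pi)$. If $q_2^d\ne1$ at $s$, then $1-q_2^{\gcd(k,d)}$ is a unit.
In this case $H_{k,d}\in\A$ by Lemma \ref{normal}, and so $z^d\in B$.

Suppose that $B\ne R[z^{\pm1}]$. By Nakayama's lemma for $R[z^{\pm1}]/(\Pi)$, there is a non-zero linear functional on
$\C[z^{\pm1}]$ which kills $(\Pi)$ and all $z^d$ with $q_2^d\neq1$. This functional is invariant under $z\mapsto q_2z$. The
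largest ideal in its kernel is therefore invariant, proper, and contains $\Pi$. The zero set of this ideal is a
non-empty union of $q_2$-orbits contained in $\{u_i\}$. This is impossible since $w$ is reduced.

Thus $H_{k,d}\vac\in\A\vac$ for all $d$. Since $[H_{k,d},\A]\subset\A$, the operator $H_{k,d}$ preserves $\A\vac$.
Every $g$ is an $R$-linear combination of the $g_{k,d}$ modulo the kernel of $g\mapsto\tilde g$. This completes the induction.
\end{proof}

\subsection{Irreducible modules}
The fixed locus of $s$ in $M_d$ is the disjoint union of smooth varieties $M(v,w)$, where $v\ge0$ and $|v|=d$.
The variety $M(v,w)$ parametrizes data in which $V$ and $\C^n$ are graded by the group $\C^\times$, with graded dimensions $v$ and $w$,
and $X,Y,I,J$ have degrees $x,y,1,xy$. Put $\fL(v,w)=M(v,w)\cap\fL_d$.

\begin{prop}\label{irred}
Let $w$ be reduced. Then $L(w)$ is the quotient of $\Delta\otimes_R\C$ by the radical of the form, and
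$L(w)=\bigoplus_{v\ge0}L(w)_v$. The summand $L(w)_v$ lies in degree $|v|$, and $\psi_{w-Cv}(z)$ is the only eigenvalue of
$\psi^\pm(z)$ on it. Its dimension is the rank of the intersection form of $M(v,w)$ on $H_*(\fL(v,w))$.
\end{prop}
\begin{proof}
By Theorem \ref{cyclic}, $\Delta\otimes_R\C$ is a highest weight $\E$-module. Its quotient by the radical of
a non-zero contravariant form is $L(w)$.

The localization theorem splits $\Delta$ into an orthogonal sum indexed by $v$. Localization and
the Riemann--Roch theorem identify the fiber of the summand $v$ with $H_*(\fL(v,w))$, since all these varieties are paved by
cells \cite[\S\S5.5, 5.10, 5.11]{CG}. Tautological classes then act by their value at $s$ plus a nilpotent operator.
The form becomes the intersection form twisted by an invertible cohomology class, which does not change its rank.
\end{proof}

\section{Characters}\label{char}

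\subsection{Standard series}
In this subsection $x$ and $y$ may be equal to $1$. By \eqref{tangent}, $M(v,w)$ is empty or of pure dimension
\[
d(v,w)=(v,w)+([xy]v,w)-(Cv,v).
\]
The adjoint of $C$ is $[xy]^{-1}C$, so that
\begin{equation}\label{additive}
d(v'+v'',w)=d(v',w)+d(v'',w-Cv').
\end{equation}
Let $c(\bla)$ be the number of triples $(i,j,\square)$ with $\square\in\la^{(j)}$ such that
\[
u_jx^{\arm_j\square}=u_iy^{\leg_i\square+1},\qquad\text{and}\quad \arm_j\square>0\ \text{ or }\ j>i.
\]
Take commuting variables $\xi_\gamma$, $\gamma\in\C^\times$, write $\xi^v=\prod\xi_\gamma^{v_\gamma}$, and define
\begin{equation}\label{standard}
\sM_w=\sum_v\sM_w(v)\,\xi^v=\sum_\bla t^{\,d(v(\bla),w)-2c(\bla)}\,\xi^{v(\bla)} .
\end{equation}
The last sum is over all $n$-tuples of partitions.

Let $\pi\colon M(v,w)\to M_0(v,w)$ be the projective map to the affine quotient of the space of all graded data.
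We have $\pi^{-1}(0)=\fL(v,w)$.

\begin{lem}\label{betti}
We have $\sM_w(v)=\sum_kt^{d(v,w)-k}\dim H^k(\fL(v,w))$. In particular, $\sM_w$ does not depend on the order of the $u_i$.
\end{lem}
\begin{proof}
Choose a cocharacter of $T$ whose weights satisfy $x\gg u_n\gg\dots\gg u_1\gg y>0$. It contracts $M_0(v,w)$ to $0$.
Hence $\fL(v,w)$ is paved by Bia\l ynicki-Birula cells. The tangent space to the cell at $\bla$ is the sum of the positive weights in
\eqref{tangent} which are trivial on $s$. There are $c(\bla)$ such weights.
\end{proof}

For $\ell\ge1$ let $\sM_w^{(\ell)}$ be the series \eqref{standard} for the parameters $x^\ell,y^\ell,u_i^\ell$, with each
variable $\xi_\gamma$ replaced by $\prod_{\beta^\ell=\gamma}\xi_\beta$. Put $\sM^{(\infty)}_w=1$.
Let $\ell_1,\ell_3\le\infty$ be the orders of $x,y$ in $\C^\times$, and set
\begin{equation}\label{restricted}
\sN_w=\frac{\sM_w}{\sM_w^{(\ell_1)}\,\sM_w^{(\ell_3)}} .
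\end{equation}
The denominator does not change when $w$ is replaced by $w-Cv\ge0$, since $[\gamma]\mapsto[\gamma^\ell]$ kills $C$ for
finite $\ell\in\{\ell_1,\ell_3\}$.

\subsection{The multiplicity of the origin}
Let $Z$ be a variety with a marked point $0$. Let $\K(Z)$ be the Grothendieck group of constructible sheaves on $Z$,
tensored with $\Z[t^{\pm1}]$. A complex $\mathcal F$ has the class $\sum t^{-k}[\mathcal H^k\mathcal F]$.
By induction on supports, the classes of simple perverse sheaves form a basis of $\K(Z)$. Let
$\sk\colon\K(Z)\to\Z[t^{\pm1}]$ be the coefficient of the skyscraper sheaf at $0$. Let
$\cP(v)\in\K(M_0(v,w))$ be the class of $R\pi_*\C[d(v,w)]$.

\begin{lem}\label{sk}
\begin{enumerate}
\item[(i)] If $\mathcal F$ is a constructible sheaf, $k\ge\dim\supp\mathcal F$ and $k>0$, then $\sk(t^k[\mathcal F])\in t\Z[t]$.
\item[(ii)] If $\alpha\colon Z_1\times Z_2\to Z$ is finite and $\alpha^{-1}(0)=\{(0,0)\}$, then
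$\sk\alpha_*(a\boxtimes b)=\sk a\cdot\sk b$.
\item[(iii)] The polynomial $\sk\cP(v)$ is invariant under $t\mapsto t^{-1}$. If $w$ is reduced, its value at $t=1$ is $\dim L(w)_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use induction on $e=\dim\supp\mathcal F$. The case $e=0$ is clear. For $e>0$, subtract from $t^e[\mathcal F]$ the
intersection complexes of the composition factors of $\mathcal F$ on the $e$-dimensional strata. These have $\sk=0$. The remainder
is a combination of classes $t^j[\mathcal G]$ with $\dim\supp\mathcal G<j\le e$.

(ii) An external product of simple perverse sheaves is simple. Its direct image under a finite map is a sum of simple
perverse sheaves, each of which has the image of the support as its support.

(iii) By the decomposition theorem, $R\pi_*\C[d(v,w)]$ is a sum of shifted simple perverse sheaves. It is self-dual, which
gives the invariance. The intersection form on $H_*(\fL(v,w))$ is the natural map from its costalk at $0$ to its stalk at $0$.
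This map is an isomorphism on the skyscraper summands and is zero on the others \cite[\S8.5]{CG}. Now use Proposition \ref{irred}.
\end{proof}

\subsection{The recursion}
We need the fibers of $\pi$, see \cite{Na1}, \cite{VV}. A point of $M_0(v,w)$ is a pair $(E,S)$. Here $E$ lies in the open subset
$M^{\rm reg}(v',w)\subset M(v',w)$ of vector bundles, and $S$ is a semisimple graded $\C[X,Y]$-module of dimension $v-v'$.
We view $E$ as a graded projective $\C[X,Y]$-module. Then $E/(X,Y)E$ has dimension $w-Cv'$, so that $w-Cv'\ge0$.
The fiber $\pi^{-1}(E,S)$ is the variety of graded quotients of $E$ with composition factors $S$.

Two simple graded modules have equal or disjoint supports in $\C^2$. The fiber is a product over the supports which occur in
$S$, and the factors are of three kinds.

(a) \emph{The origin.} The factor is $\fL(v_0,w-Cv')$, where $v_0$ is the dimension of this part of $S$.

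(b) \emph{A support $\{X^\ell=c,\ Y=0\}$ with $c\ne0$.} This occurs only if $\ell=\ell_1$ is finite. Choose a representative of each coset
of $x^\Z$ in $\C^\times$, and index the cosets by $\ell$-th powers. Keeping only the representative degrees identifies graded
$\C[X^{\pm1},Y]$-modules with graded $\C[X^{\pm\ell},Y']$-modules. Here $Y'$ is $Y$ followed by the power of $X$ which returns to
a representative. The factor is therefore the variety $\fL(\bar v,\bar w)$ for the parameters $1,y^\ell$, where
$\bar w=\sum[u_i^\ell]$. The dimension $v''$ of this part of $S$ is the pull-back of $\bar v$. We have $Cv''=0$ and
$d(v'',w-Cv')=d(\bar v,\bar w)$. The same holds on the other axis with $\ell=\ell_3$.

(c) \emph{A support off the axes.} This occurs only if $\ell=\operatorname{lcm}(\ell_1,\ell_3)$ is finite. As in (b), the factor is
$\fL(\bar v,\bar w)$, now for the parameters $1,1$.

\begin{prop}\label{triangular}
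We have
\[
\sum_v\sk\cP(v)\,\xi^v=\sN_w+\sum_{v\ne0,\ w-Cv\ge0}Z_v(t)\,\xi^v\,\sN_{w-Cv},\qquad Z_v(t)\in t\Z[t].
\]
\end{prop}
\begin{proof}
Let $\cP^\circ(v)$ be the restriction of $\cP(v)$ to the locus where $S$ is supported off the axes, extended by zero.
Put $Z_v=\sk\cP^\circ(v)$. On this locus $Cv=Cv'$, so $Z_v=0$ unless $w-Cv\ge0$. Clearly $Z_0=1$.

The part of this locus with given $v'$ and with $k$ distinct supports has dimension at most $d(v',w)+2k$. For the parameters $1,1$
and $\bar v\neq0$ we have $d(\bar v,\bar w)=2(\bar v,\bar w)$ and $c(\bla)<(\bar v,\bar w)$. Thus each factor of kind (c) contributes a polynomial in $t^2\Z[t]$.
By \eqref{additive}, only powers $t^j$ with $j\ge d(v',w)+2k$ occur on this part. If $v'\ne0$, then $M^{\rm reg}(v',w)$ has no
$T$-fixed points, so it is empty or of positive dimension. Hence $j>0$ if $v\neq0$, and Lemma \ref{sk}(i) gives $Z_v\in t\Z[t]$.

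Next suppose that $\ell=\ell_1$ is finite. Let $\Af^{\bar v}=\prod_\gamma S^{\bar v_\gamma}\Af^1$ be the space of colored divisors
$\sum_c\bar v_c\cdot c$ of total degree $\bar v$. On each diagonal stratum consider the graded local system with stalk
\[
\bigotimes_cH^*(\fL(\bar v_c,\bar w))[d(\bar v_c,\bar w)],
\]
whose monodromy permutes the factors. Let $\cQ_1(\bar v)\in\K(\Af^{\bar v})$ be the sum of their extensions by zero. Let
$\cQ_1^\circ(\bar v)$ be its restriction to the divisors which avoid $0$, extended by zero.

The class $\cQ_1(\bar v)$ is invariant under translations of $\Af^1$. For $\bar v\ne0$, splitting off the center of mass writes it as an external
product with the constant sheaf on $\Af^1$. Hence $\sk\cQ_1(\bar v)=0$. On the other hand, we can separate the part of a divisor at
$0$ and apply Lemma \ref{sk}(ii). This gives
\begin{equation}\label{axis}
\sM_w^{(\ell_1)}\sum_{\bar v}\sk\cQ_1^\circ(\bar v)\,\xi^{v_1}=1,
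\end{equation}
where $v_1$ is the pull-back of $\bar v$. Define $\cQ^\circ_3$ in the same way for the other axis. If the order is infinite, only
$\bar v=0$ is allowed, and \eqref{axis} is trivial.

Now divide $M_0(v,w)$ into constructible pieces according to the decomposition $v=v^\circ+v_1+v_3+v_0$. Here $v_1,v_3,v_0$ are the dimensions of the
parts of $S$ on the two punctured axes and at the origin. Direct sum defines a map
\[
\alpha\colon M_0(v^\circ,w)\times\Af^{\bar v_1}\times\Af^{\bar v_3}\to M_0(v,w).
\]
It is a map of cones with $\alpha^{-1}(0)=0$, so it is finite. It maps the product of the three loci above bijectively onto the given piece.

Fix a diagonal stratum and order its points. Then each factor of kind (a) or (b) forms a locally trivial bundle. Its structure
group is the automorphism group of a finite-dimensional module, namely a truncation of $E$, and is therefore connected. So the
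cohomology of such a factor is constant. The K\"unneth formula and \eqref{additive} give
\[
\cP(v)=\sum\alpha_*\bigl(\cP^\circ(v^\circ)\boxtimes\cQ_1^\circ(\bar v_1)\boxtimes\cQ_3^\circ(\bar v_3)\bigr)\cdot\sM_{w-Cv^\circ}(v_0).
\]
Apply $\sk$, and use Lemma \ref{sk}(ii), \eqref{axis} and \eqref{restricted}.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $q_1,q_2,q_3\in\C^\times\setminus\{1\}$ be arbitrary with $q_1q_2q_3=1$, and let $w$ be reduced. There is a unique series of the form
\[
\sL_w=\sum_v\sL_w(v)\,\xi^v=\sN_w+\sum_{\substack{v\ge0,\ v\ne0\\ w-Cv\ge0}}Z_v(t)\,\xi^v\,\sN_{w-Cv},\qquad Z_v(t)\in t\Z[t],
\]
whose coefficients are invariant under $t\mapsto t^{-1}$. We have
\[
\dim L(w)_v=\sL_w(v)\big|_{t=1},\qquad \ch L(w)=\sL_w\big|_{t=1,\ \xi_\gamma=q}.
\]
The only eigenvalue of $\psi^\pm(z)$ on $L(w)_v$ is $\psi_{w-Cv}(z)$.
\end{thm}
\begin{proof}
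The coefficient $\sL_w(v)$ is the sum of $Z_v$ and a Laurent polynomial $\sum c_jt^j$ which involves only the $Z_{v'}$ with $|v'|<|v|$.
Invariance forces
\[
\sL_w(v)=c_0+\sum_{j>0}c_{-j}(t^j+t^{-j}).
\]
This proves uniqueness and computes each coefficient in finitely many steps. By Lemma \ref{sk}(iii) and
Propositions \ref{irred} and \ref{triangular}, the series $\sum\sk\cP(v)\xi^v$ has all the stated properties.
\end{proof}

\begin{rem}
The denominator in \eqref{restricted} cannot be omitted. Let $x=-1$, let $y$ be generic, and take $w=2[1]$, $v=[1]+[-1]$.
Then $\sM_w(v)=1+t^2$, and the recursion with $\sM$ in place of $\sN$ would give dimension $1$.
In fact $M(v,w)=\mathbb P^1\times\Af^1$ and $\sN_w(v)=\sL_w(v)=0$.
\end{rem}

\section{Minimal models at roots of unity}\label{min}
We return to the setting of Section \ref{minmod} and write $\chi=\chi^{p',p}_{\ba,\bb}$. Let $s$ be the point \eqref{curve} with
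$\tau=\zeta$ a root of unity of order $N$. We assume that $N$ is prime to $pp'$ and that $q_2$ has order greater than $n$.
Then $x,y$ have order $N$, and $w$ is reduced.

\subsection{Gram determinants}
We use a determinant argument in the style of Jantzen. Let $\cO=\C[[\tau-\zeta]]$, an $R$-algebra by \eqref{curve}. Let
$\Lambda$ be the quotient of $\Delta\otimes_R\cO$ by the radical of the form. It is free over $\cO$, and $L_{\ba,\bb}(\zeta)$ is the quotient of
$\Lambda\otimes_\cO\C$ by its radical. Proposition \ref{irred} and Theorem \ref{source}, applied to generic $\tau$, give the ranks
of the summands of $\Lambda$. We get $\ch\Lambda=\chi$ and
\begin{equation}\label{upper}
\dim L_{\ba,\bb}(\zeta)_v\le\#\{\bla\in P\mid v(\bla)=v\}.
\end{equation}
Let $\nu_d$ be the order of vanishing at $\zeta$ of the Gram determinant of $\Lambda$ in degree $d$.

\begin{lem}\label{criterion}
Suppose that $N$ is prime to $n$ and that, coefficientwise,
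\begin{equation}\label{bound}
\sum_d\nu_dq^d\le2\chi\sum_{k\ge1}\frac{q^{Nk}}{1-q^{Nk}} .
\end{equation}
Then $\ch L_{\ba,\bb}(\zeta)=(q^N;q^N)_\infty\,\chi$.
\end{lem}
\begin{proof}
Let $k\geq1$. The operator $H_{k,0}$ preserves $\Delta=\A\vac$ by Theorem \ref{cyclic}. So does $\h_{-k,0}$, since it normalizes $\A$ and kills $\vac$.
The adjoint of $H_{k,0}$ is $(1-x^k)(1-y^k)\h_{-k,0}$ up to a unit, so both operators act on $\Lambda$. By \eqref{heis},
\[
[\h_{-k,0},H_{k,0}]\doteq1+q_2^k+\dots+q_2^{(n-1)k}.
\]
This is a unit because $N$ is prime to $n$. Hence $\Lambda=\cO[H_{1,0},H_{2,0},\dots]\otimes\Lambda'$, where $\Lambda'$ is the common kernel of
the $\h_{-k,0}$, and the form is a product form.

The monomials in the $H_{k,0}$ are orthogonal. The norm of a monomial vanishes to order twice the number of its factors with $N\mid k$.
So the first tensor factor contributes exactly the right hand side of \eqref{bound} to $\sum\nu_dq^d$. The form on $\Lambda'$ is therefore unimodular,
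and $\ch L_{\ba,\bb}(\zeta)=\ch\Lambda'\prod_{N\nmid k}(1-q^k)^{-1}$.
\end{proof}

\subsection{An upper bound for $p=n$}
In this subsection and the next we assume
\begin{equation}\label{assume}
p=n,\qquad p'=n+r,\qquad N>p',\qquad\gcd(N,n)=1,\qquad N\equiv\pm n\pmod{p'}.
\end{equation}
Then $\bb=0$, and $N=n+kp'$ or $N=r+kp'$ with $k\ge1$. In these two cases $\gcd(N,r)$ divides $k+1$ or $k$ respectively. So
$q_2=\zeta^r$ has order greater than $n$, as required.

Call $\Omega\subset\Z$ an \emph{ideal} if it is stable under adding $n$ and $r$. An ideal is also stable under adding $p'$ and $N$.
The $m_i$ are distinct modulo $n$, and $m_i+r=m_{i+1}+na_i$. For a tuple $\bla$ and $j\ge0$ put
\[
\Omega_j=\{m_i+nc\mid 1\le i\le n,\ c\ge\la^{(i)}_{j+1}\}.
\]
These sets increase with $j$ and stabilize at $\Omega_\infty=\bigcup_i(m_i+n\Z_{\ge0})$. We have $\bla\in P$ if and only if all $\Omega_j$ are ideals.

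Write $T_\bla=T_\bla^-+T_\bla^+$, where $T^-_\bla$ is the part of negative degree in $y$. Write $V=\sum y^jV_j$. The first line of
\eqref{tangent} gives
\[
T^-_\bla=x^{-1}\sum_{0\le j<k}y^{j-k}\bigl(W-(1-x)V_j\bigr)(\bar V_{k-1}-\bar V_k),\qquad T^+_\bla=(xy)^{-1}\overline{T^-_\bla}.
\]
On the curve \eqref{curve}, the exponents of $\tau$ in $T^-_\bla$ and $T^+_\bla$ are thus, respectively,
\begin{equation}\label{weights}
r+p'(k-j-1)+e-f\qquad\text{and}\qquad-\bigl(p'(k-j-1)+e-f\bigr).
\end{equation}
Here $j<k$, $e\in\Omega_j\setminus(\Omega_j+n)$ and $f\in\Omega_k\setminus\Omega_{k-1}$.

Let $\bla\in P$. Since $\Omega_j$ is an ideal and $f\notin\Omega_j$, a multiple of $N$ in the first list is positive, and a multiple of $N$ in the second list is negative. In particular no
exponent is zero. For a Laurent series in $\tau^{-1}$, let $\phi$ denote the sum of the coefficients of $\tau^N,\tau^{2N},\dots$. Then
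\begin{equation}\label{delta}
\delta(\bla):=\dim(T^-_\bla)^s-\dim(T^+_\bla)^s=\phi(T_\bla-\bar T_\bla).
\end{equation}
Let $\rho_k(\bla)$ be the least number of elements of $\Omega_k\setminus\Omega_{k-1}$ in a residue class modulo $N$. Put $\rho=\sum_{k\ge1}\rho_k$.

\begin{prop}\label{cycles}
We have $\nu_d\le\sum_{\bla\in P,\ |\bla|=d}\bigl(2\rho(\bla)+\delta(\bla)\bigr)$.
\end{prop}
\begin{proof}
Write a class in $K^T(\fL_d)$ as $a=\sum a_\bmu[\bmu]$. We claim that on the curve \eqref{curve}
\begin{equation}\label{local}
\langle a,b\rangle=\sum_{\bmu\in P}a_\bmu b_\bmu\langle[\bmu],[\bmu]\rangle .
\end{equation}
It suffices to check this when $\tau$ is not a root of unity. Then $\psi_{w-Cv}$ determines $v$. By Theorem \ref{source} and Proposition \ref{irred}, the form
on the summand $v$ is zero unless $v=v(\bmu)$ with $\bmu\in P$, and in that case it has rank one. By \eqref{weights}, such an $M(v,w)$ has
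dimension zero, so it is the single point $\bmu$. This proves \eqref{local}.

Now let $\tau=\zeta$, and consider the action $(X,Y,I,J)\mapsto(X,cY,I,cJ)$ on $M_d^s$. A point has a limit as $c\to\infty$ if and only if $J=0$ and $Y$
is nilpotent. The limit is $\bigoplus_jY^jV/Y^{j+1}V$. Prescribing the graded dimensions of these quotients defines smooth Bia\l ynicki-Birula strata.

Let $\bla\in P$, and let $Q$ be the stratum which contains it. Its tangent space at $\bla$ is $(T^+_\bla)^s$. The stratum determines the number of elements of
$\Omega_\infty\setminus\Omega_j$ in each class modulo $N$. An ideal meets each class in a ray, so these numbers determine $\Omega_j$. Hence $\bla$ is the only point of $P$ in $Q$.

The kernel of $Y\colon Y^{k-1}V/Y^kV\to Y^kV/Y^{k+1}V$ is a vector bundle on $Q$, graded by the $N$-th roots of unity. Choose a graded component of least rank, which is
$\rho_k(\bla)$. The coefficients of the characteristic polynomial of $X^N$ on this component are $\rho_k(\bla)$ functions on $Q$, whose weights are
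non-trivial powers of $x^N$. These functions vanish for all $k$ exactly where $X$ is nilpotent, that is, on $Q\cap\fL_d$.

Their Koszul complex is a class in $K^T(Q\cap\fL_d)$. Extend it to $\bar Q\cap\fL_d$, and let $a^\bla\in K^T(\fL_d)$ be the resulting class. By localization on $Q$, the coefficient
$a^\bla_\bla$ is non-zero on the curve and has order $\rho(\bla)-\dim(T^+_\bla)^s$ at $\zeta$. If $\bmu\in P$, $\bmu\ne\bla$ and $a^\bla_\bmu\ne0$, then $\bmu\in\bar Q\setminus Q$.
So $\sum_j\dim Y^jV$ is smaller at $\bmu$ than at $\bla$. The matrix $(a^\bla_\bmu)_{\bla,\bmu\in P}$ is therefore triangular.

The norm $\langle[\bla],[\bla]\rangle$ has order $\dim T_\bla^s$ at $\zeta$. By \eqref{local}, the Gram determinant of the $a^\bla$ has order
$\sum(2\rho(\bla)+\delta(\bla))$. These classes span a sublattice of full rank in the degree $d$ part of $\Lambda$, so this order is at least $\nu_d$.
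\end{proof}

\subsection{Summation over interrelated partitions}

\begin{lem}\label{rho}
We have $\sum_{\bla\in P}\rho(\bla)q^{|\bla|}=\chi\sum_{k\ge1}q^{Nk}/(1-q^{Nk})$.
\end{lem}
\begin{proof}
We have $\rho_k\ge c$ if and only if $\Omega_{k-1}-cN\subset\Omega_k$. Shifting $\Omega_0,\dots,\Omega_{k-1}$ by $-cN$ is a bijection from the set of such $\bla$ to $P$.
It lowers $|\bla|$ by $ckN$. Sum over $c,k\ge1$.
\end{proof}

\begin{prop}\label{vanish}
We have $\sum_{\bla\in P}\delta(\bla)q^{|\bla|}=0$.
\end{prop}
\begin{proof}
We keep the letter $p$ for $n$ where this displays a symmetry. For a partition $\la$ and $\omega\in\Z^n$ put
\[
U_\la=(1-y)\sum_{j\ge0}y^jx^{\la_{j+1}},\qquad U(\omega,\bla)=\sum_i\tau^{\omega_i}U_{\la^{(i)}} .
\]
These are Laurent polynomials in $\tau$, and $U(m,\bla)=W-(1-x)(1-y)V$. Put also
\[
\kappa=\frac{1-xy}{(1-x)(1-y)}=\sum_{\beta>0}y^\beta-\sum_{\alpha<0}x^\alpha\in\Z[[\tau^{-1}]].
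\]
By \eqref{tangent}, $T_\bla-\bar T_\bla=\kappa(W\bar W-U\bar U)$ with $U=U(m,\bla)$. We have $\phi(\kappa W\bar W)=0$. Indeed, a contribution
would give $m_j=m_i+kN+cn$ or $m_j=m_i+kN+cp'$ with $k,c\ge1$, whereas $m_j-n\notin\Omega_\infty$. By \eqref{delta}, it remains to show that
the sum of $\phi(\kappa U\bar U)q^{|\bla|}$ over $P$ is zero.

\emph{Step 1: removing the inequalities.} We use the path involution of \cite{GK}. Let $\omega$ run over the vectors in $\Z^n$ with $\sum\omega_i=\sum m_i$. The $m_i$ are distinct modulo $p$ and modulo $p'$.
Let $\varepsilon_p(\omega)$ be the sign of the permutation which takes $m$ to $\omega$ modulo $p$, or zero if there is none. Define $\varepsilon_{p'}$ in the same way, and put
\[
\varepsilon=\varepsilon_p\varepsilon_{p'},\qquad\eta(\omega)=\frac{\sum(\omega_i^2-m_i^2)}{2pp'}.
\]
For any function $G$ we claim that
\begin{equation}\label{lgv}
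\sum_{\bla\in P}q^{|\bla|}G(U(m,\bla))=\frac1{n!}\sum_\omega\varepsilon(\omega)q^{\eta(\omega)}\sum_{\text{all }\bla}q^{|\bla|}G(U(\omega,\bla)).
\end{equation}
Encode $(\omega_i,\la^{(i)})$ by the increasing path in $\Z$ whose steps of length $p'$ end at the points $\omega_i+p\la^{(i)}_{j+1}-p'j$, $j\geq0$, and whose other steps
have length $p$. If the paths are not disjoint, exchange the tails of the two paths through the least common point. This changes the sign of $\varepsilon$ and preserves $U$.
It also preserves $\sum\omega_i$ and $\sum\omega_i^2+2pp'|\bla|$, which are the first two $\tau\partial_\tau$-derivatives of $U$ at $\tau=1$.

If the paths are disjoint, take all their lifts under the map $\Z^2\to\Z$, $(c,j)\mapsto pc-p'j$. Each lift has a vertical and a horizontal asymptote. Disjointness
makes the matching of these asymptotes order preserving, and the value of $\sum\omega_i$ then determines it. So $\omega$ is a permutation of $m$. For $\omega=m$, the paths are disjoint
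exactly when $\bla\in P$. This proves \eqref{lgv}.

\emph{Step 2: averaging.} Write $\langle a\rangle=(q;q)_\infty\sum_\la q^{|\la|}a_\la$. By \cite{Be}, \cite{BM}, the average number of boxes with a given arm and leg is
$q^h/(1-q^h)$, where $h$ is the hook length. Formula \eqref{tangent} for a single partition then gives
\[
\kappa\langle U\bar U\rangle=\kappa-\sum_{h\ge1}\frac{q^h}{1-q^h}\,(x^{-h}+y^{-h}-x^h-y^h).
\]
The functional $\phi$ kills this series, since $N$ is prime to $pp'$. Next, the $q$-binomial theorem gives
$\langle U\rangle=(q,qxy;q)_\infty/(qx,qy;q)_\infty$. By Kronecker's identity (a case of the ${}_1\psi_1$ sum),
\[
\kappa\langle U\rangle\langle\bar U\rangle=\sum_{\alpha,\beta\in\Z}\bigl(1_{\beta>0}-1_{\alpha<0}\bigr)\,q^{\alpha\beta}x^\alpha y^\beta .
\]
By \eqref{lgv}, it is now enough to show that the sum
\begin{equation}\label{theta}
\sum\varepsilon(\omega)\,q^{\eta(\omega)+\alpha\beta}\quad\text{over}\quad i\ne j,\quad k\ge1,\quad\omega_j-\omega_i+p\alpha-p'\beta=kN
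\end{equation}
is zero when it is restricted to $\alpha<0$, and also when it is restricted to $\beta>0$.

\emph{Step 3: cancellation.} For $h\in\{p,p'\}$ put
\[
D_h(\omega;A,B)=\sum_{\substack{i\ne j\\ \omega_j-\omega_i\equiv A-B\ (h)}}\varepsilon_h\bigl(\omega+B(\one_j-\one_i)\bigr).
\]
Modulo $h$, the two changed entries are $(\omega_i-B,\omega_j+B)=(\omega_j-A,\omega_i+A)$. Transposing them gives
\begin{equation}\label{skew}
D_h(\omega;A,B)=-D_h(\omega;B,A)=-D_h(\omega;-B,-A).
\end{equation}
In \eqref{theta} with $\alpha=-l<0$, substitute $\omega'=\omega+pl(\one_i-\one_j)$. Then $\eta(\omega)+\alpha\beta=\eta(\omega')+klN/p'$, and the sum becomes the convergent series
\[
\sum_{\omega'}\varepsilon_p(\omega')\,q^{\eta(\omega')}\sum_{k,l\ge1}q^{klN/p'}D_{p'}(\omega';kN,lp).
\]
Since $N\equiv\pm p\pmod{p'}$, \eqref{skew} shows that the summand changes sign under $k\leftrightarrow l$. So this sum is zero.

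In the same way, the sum with $\beta=l>0$ equals
\[
\sum_{\omega'}\varepsilon_{p'}(\omega')\,q^{\eta(\omega')}\sum_{k,l\ge1}q^{klN/p}D_{p}(\omega';kN,lp').
\]
The function $D_p$ is antisymmetric in the residues of $\omega'$. As $p=n$, it vanishes unless $\omega'$ contains every residue modulo $n$. In that case a term is non-zero only if
the two changed residues are fixed or exchanged. Therefore
\[
D_p(\omega';kN,lp')=n\,\varepsilon_p(\omega')\,(1_{n\mid l}-1_{n\mid k}),
\]
which again changes sign under $k\leftrightarrow l$.
\end{proof}

\begin{thm}\label{boundary}
Let $p=n\ge2$, and let $p'>n$ be prime to $n$. Let $\zeta$ have order $N>p'$, where $N$ is prime to $n$ and $N\equiv\pm n\pmod{p'}$. Then for all $\ba$
\[
\ch L_{\ba,\boldsymbol 0}(\zeta)=(q^N;q^N)_\infty\,\chi^{p',n}_{\ba,\boldsymbol 0}.
\]
\end{thm}
\begin{proof}
Propositions \ref{cycles} and \ref{vanish} and Lemma \ref{rho} give \eqref{bound}. Apply Lemma \ref{criterion}.
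\end{proof}

\subsection{Necessity of the congruence}
Here $p$ is arbitrary.

\begin{thm}\label{failure}
Let $p\ge n\ge2$ and $p'\ge n+2$ be coprime. Let $\zeta$ have order $N>2pp'$, where $N$ is prime to $pp'$ and $N\not\equiv\pm p\pmod{p'}$.
For every $\bb$ there exist $\ba$ and $k<N$ such that the coefficient of $q^k$ in $\ch L_{\ba,\bb}(\zeta)$ is smaller than that in $\chi^{p',p}_{\ba,\bb}$.
In particular \eqref{guess} fails.
\end{thm}
\begin{proof}
The order of $q_2$ is at least $N/|p'-p|>n$, so $w$ is reduced. As $\ba$ varies, $\{m_i\bmod p'\}$ runs over all $n$-element subsets of $\Z/p'$ which contain $0$. The residues $0,N+p,p,N$ are distinct.
Choose $\ba$ so that the subset contains the first two and not the last two. Let $m_e\equiv N+p$, and put $k=(N+p-m_e)/p'$. Since $|m_i|\le pp'-p-p'$, we have $0<k<N$.

Let $\la^{(1)}=(1^k)$, and let the other partitions be empty. Since $m_n\equiv p(a_n+1)$ is not congruent to $p$, we have $a_n\ge1$. Hence $\bla\in P$. Put
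$v=v(\bla)=\sum_{0\le j<k}[\zeta^{-p'j}]$. All integers in the next display have absolute value less than $2N$, and those in the first line exceed $-N$. Reducing modulo $p'$, we find
\begin{align*}
&N\mid p'j+m_i\ \ (0\le j<k)\iff(i,j)=(1,0),&
&N\mid p'j+m_i-p\ \ (1\le j\le k)\iff(i,j)=(e,k),\\
&N\mid p'j\ \ (|j|\le k)\iff j=0,&
&N\nmid p'j-p\ \ (|j|\le k).
\end{align*}
Therefore $(v,w)=([xy]v,w)=(Cv,v)=1$, and $\bla$ is the only tuple of partitions with $v(\bla)=v$. So $M(v,w)$ is a curve and $\fL(v,w)$ is a point.
The intersection form is zero, and $L_{\ba,\bb}(\zeta)_v=0$ by Proposition \ref{irred}. Thus \eqref{upper} is strict for this $v$. Summing \eqref{upper} over all dimension vectors of size $k$ proves the theorem.
\end{proof}

\begin{rem}
Exchanging $q_1$ and $q_3$ shows that $N\equiv\pm p'\pmod p$ is necessary in the same sense when $p\ge n+2$. If both congruences hold, then \eqref{skew} cancels both sums in
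Step 3 for any $p$. We therefore expect \eqref{guess} to hold in that case for large $N$. We have not proved this, because we lack an analog of Proposition \ref{cycles} for $p,p'>n$.
\end{rem}

\end{document}
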